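# A short direct proof of the classification of gauge-invariant ideals of graph C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bates, Hong, Raeburn and Szymański classified the gauge-invariant ideals of the C\*-algebra of an arbitrary directed graph. We prove their theorem directly from the defining relations, in three short lemmas. The proof uses no uniqueness theorem, auxiliary graph, Hilbert module or groupoid. The gauge-invariant uniqueness theorem and the description of the quotients, on which the original proof rests, follow as corollaries.

## 1. The theorem

Let $E=(E^0,E^1,r,s)$ be any directed graph. Sinks, sources and infinite emitters are allowed, and $E$ need not be countable. A vertex $v$ is *regular* if $0<|s^{-1}(v)|<\infty$, and *singular* otherwise.

The algebra $A=C^*(E)$ is the universal C\*-algebra generated by mutually orthogonal projections $p_v$ $(v\in E^0)$ and partial isometries $s_e$ $(e\in E^1)$ satisfying

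$$s_e^*s_f=\delta_{e,f}\,p_{r(e)},\qquad p_{s(e)}s_e=s_e, \tag{1}$$

$$p_v=\sum_{s(e)=v}s_es_e^*\qquad\text{for regular } v. \tag{2}$$

The gauge action of $\mathbb T$ is given by $\gamma_z(p_v)=p_v$ and $\gamma_z(s_e)=zs_e$. Ideals are closed and two-sided.

A *gap* is a projection of the form

$$q_{v,F}=p_v-\sum_{e\in F}s_es_e^*,\qquad F\subseteq s^{-1}(v)\text{ finite}.$$

In particular, $p_v=q_{v,\emptyset}$ is a gap.

A set $H\subseteq E^0$ is *hereditary* if $s(e)\in H$ implies $r(e)\in H$. It is *saturated* if it contains every regular vertex $v$ with $r(s^{-1}(v))\subseteq H$. Put

$$F_H(v)=\{e\in s^{-1}(v):r(e)\notin H\},$$

$$H^{\rm fin}_\infty=\{v\notin H:\ |s^{-1}(v)|=\infty,\ 0<|F_H(v)|<\infty\}.$$

For $v\in H^{\rm fin}_\infty$ write $q_v^H=q_{v,F_H(v)}$. This is the projection $p_v-p_{v,H}$ of [BHRS].

A pair $(H,B)$ is *admissible* if $H$ is saturated and hereditary and $B\subseteq H^{\rm fin}_\infty$. For such a pair, $J_{H,B}$ is the ideal generated by $\{p_v:v\in H\}\cup\{q_v^H:v\in B\}$. For an ideal $I$, put

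$$H_I=\{v:p_v\in I\},\qquad B_I=\{v\in (H_I)^{\rm fin}_\infty:q_v^{H_I}\in I\}.$$

**Theorem** ([BHRS, Theorem 3.6]). *The map $(H,B)\mapsto J_{H,B}$ is a bijection from the admissible pairs onto the gauge-invariant ideals of $C^*(E)$. Its inverse is $I\mapsto(H_I,B_I)$.*

## 2. Earlier proofs, and what is new

The classification is due to an Huef and Raeburn [HR] for Cuntz–Krieger algebras, and to Bates, Pask, Raeburn and Szymański [BPRS] for row-finite graphs. Drinen and Tomforde [DT] treated arbitrary countable graphs satisfying Condition (K), by desingularisation and Morita equivalence. We know of three routes to the full theorem.

* **Quotient graphs.** The proof in [BHRS] realises $A/J_{H,B}$ as the algebra of a new graph, using the gauge-invariant uniqueness theorem, and then applies that theorem again. The uniqueness theorem is deduced from results on Exel–Laca algebras by adding heads and tails. Sims [Si] follows a similar plan for higher-rank graphs, using relative Cuntz–Krieger algebras.

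* **Correspondences.** The theorem is a special case of Katsura's classification for C\*-correspondences [Kat, Theorem 8.6]. The simplest version of this route that we know is Frei's [F]. It passes to a quotient correspondence, applies Kakariadis's short proof [Kak] of the uniqueness theorem for relative Cuntz–Pimsner algebras, and computes the kernel and covariance ideals of those algebras. The result must then be translated into graph terms.

* **Groupoids.** One builds a groupoid model, as in Spielberg [Sp], and shows that gauge-invariant ideals correspond to open invariant sets of units. One then classifies those sets. See Brooker and Spielberg [BS, §4] and Li [L, §7].

What is new here is the proof. We compare $I$ with $J_{H_I,B_I}$ inside $A$ itself. One identity between finite sums, equation (3) below, shows that a gauge-invariant ideal is generated by the gaps it contains. This identity needs no hypothesis that vertex projections are nonzero, so there is no need to pass to a quotient graph or correspondence, and no uniqueness theorem is required. We also do not need matrix units for the fixed-point algebra or a topology on the path space.

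No result about graph algebras is quoted. Beyond the basic theory of quotients and of integrals of continuous functions, we use two facts:

* An injective \*-homomorphism of C\*-algebras is isometric.
* A continuous function from $\mathbb T$ to the positive cone of a C\*-algebra vanishes if its integral does. (Apply states.)

Several ingredients are borrowed. Averaging over $\mathbb T$ goes back to Cuntz [C], and testing ideals on finite-dimensional subalgebras to Bratteli [Br]. Induction on length through the compressions $x\mapsto s_e^*xs_f$ is used in [Kak], for representations that are injective on the coefficient algebra. Lemma 3 is a variant of the usual boundary-path representation (see [W]). Gaps appear among the generators of ideals of Leavitt path algebras in [ABCR].

## 3. The proof

For a path $\mu=e_1\cdots e_n$, where $r(e_i)=s(e_{i+1})$, put $|\mu|=n$ and $s_\mu=s_{e_1}\cdots s_{e_n}$. Vertices are paths of length $0$, with $s_v=p_v$. A *monomial* is an element $s_\mu s_\nu^*$ with $r(\mu)=r(\nu)$. By (1),

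$$(s_\mu s_\nu^*)(s_\alpha s_\beta^*)=\begin{cases}s_{\mu\alpha'}s_\beta^*&\text{if }\alpha=\nu\alpha',\\ s_\mu s_{\beta\nu'}^*&\text{if }\nu=\alpha\nu',\\ 0&\text{otherwise.}\end{cases}$$

Hence the monomials span a dense subspace of $A$, and $z\mapsto\gamma_z(a)$ is continuous for each $a\in A$.

Let $C_n$ be the linear span of the monomials with $|\mu|=|\nu|\le n$, and let $C=\bigcup_nC_n$. By (1), we have $s_e^*C_ns_f\subseteq C_{n-1}$ for all edges $e,f$ and all $n\geq1$.

Each element of $C$ lies in a finite-dimensional \*-subalgebra of $C$. Indeed, a finite subgraph carries only finitely many monomials with $|\mu|=|\nu|\le n$, and their span is a \*-algebra by the product formula.

**Lemma 1.** *Let $J\subseteq I$ be ideals of $A$, with $I$ gauge-invariant. If every gap in $I$ lies in $J$, then $I=J$.*

*Proof.* (a) We show by induction on $n$ that $I\cap C_n\subseteq J$. Write $x\in I\cap C_n$ as a finite sum $x=\sum_v\lambda_vp_v+y$, where $y$ is a linear combination of monomials $s_\mu s_\nu^*$ with $1\le|\mu|=|\nu|\le n$. Let $F$ be the finite set of first edges of these paths $\mu$ and $\nu$, so that $F=\emptyset$ if $n=0$. Put $P=\sum_{e\in F}s_es_e^*$.

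Then $PyP=y$, and $g_v:=p_v-Pp_vP$ is the gap $q_{v,F\cap s^{-1}(v)}$. So $x-PxP=\sum_v\lambda_vg_v$, that is,

$$x=\sum_v\lambda_v\,g_v+\sum_{e,f\in F}s_e\,(s_e^*xs_f)\,s_f^*. \tag{3}$$

The second sum is empty if $n=0$. Otherwise it lies in $J$ by induction, since $s_e^*xs_f\in I\cap C_{n-1}$. The first sum therefore lies in $I$, and multiplying it by $p_v$ gives $\lambda_vg_v\in I$. If $\lambda_v\ne0$, the gap $g_v$ lies in $I$, and hence in $J$. Thus $x\in J$.

(b) Let $D\subseteq C$ be a finite-dimensional \*-subalgebra. By (a), the quotient map $A/J\to A/I$ is injective on the image of $D$. This image is a C\*-algebra, so the map is isometric on it. Thus $\|x+J\|=\|x+I\|$ for all $x\in C$, and by continuity for all $x\in\overline C$. In particular, $I\cap\overline C\subseteq J$.

(c) The contraction $\Phi(a)=\int_{\mathbb T}\gamma_z(a)\,dz$ fixes the monomials with $|\mu|=|\nu|$ and kills the others, so $\Phi(A)\subseteq\overline C$. Let $a\in I$. Since $I$ is gauge-invariant, $\Phi(a^*a)\in I\cap\overline C\subseteq J$. The continuous positive function $z\mapsto\gamma_z(a^*a)+J$ therefore has integral zero in $A/J$. So it vanishes at $z=1$, and $a\in J$. ∎

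**Lemma 2.** *For any ideal $I$, the pair $(H,B)=(H_I,B_I)$ is admissible, and every gap in $I$ lies in $J_{H,B}$.*

*Proof.* The set $H$ is hereditary because $p_{r(e)}=s_e^*p_{s(e)}s_e$. It is saturated by (2), because $s_e=s_ep_{r(e)}$. Put $J=J_{H,B}$, so that $J\subseteq I$.

Let $q_{v,F}\in I$. If $v\in H$, then $q_{v,F}=p_vq_{v,F}\in J$. So suppose that $v\notin H$, and put $G=F_H(v)$.

For $e\in s^{-1}(v)\setminus F$ we have $p_{r(e)}=s_e^*q_{v,F}s_e\in I$. Hence $G\subseteq F$. For $e\in s^{-1}(v)\setminus G$ we have $s_e=s_ep_{r(e)}\in J$. Hence $q_{v,F}\equiv q_{v,G}\pmod J$. In particular $q_{v,G}\in I$, and $G\neq\emptyset$ because $p_v\notin I$.

If $s^{-1}(v)$ is finite, then $v$ is regular, and $q_{v,G}\equiv q_{v,s^{-1}(v)}=0\pmod J$. If $s^{-1}(v)$ is infinite, then $v\in H^{\rm fin}_\infty$ and $q_v^H=q_{v,G}\in I$, so $v\in B$ and $q_{v,G}\in J$. In both cases $q_{v,F}\in J$. ∎

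**Lemma 3.** *For every admissible pair $(H,B)$ there is a representation $\pi$ of $A$ whose kernel $K$ satisfies $(H_K,B_K)=(H,B)$.*

*Proof.* Let $T$ be the set of singular vertices outside $H\cup B$. Let $X$ consist of the infinite paths $e_1e_2\cdots$ with no vertex in $H$, together with the finite paths, of length $\ge0$, that end in $T$. Let $X_v$ be the set of paths in $X$ that start at $v$. Since $H$ is hereditary, $X_v=\emptyset$ for $v\in H$, and for every vertex $v$ we have

$$X_v=(\{v\}\cap T)\ \sqcup\bigsqcup_{s(e)=v}eX_{r(e)}. \tag{4}$$

On $\ell^2(X)$, let $\pi(p_v)$ be the projection onto $\ell^2(X_v)$. Let $\pi(s_e)$ send $\delta_\xi$ to $\delta_{e\xi}$ if $\xi\in X_{r(e)}$, and to $0$ otherwise. By (4) these operators satisfy (1). They satisfy (2) because $T$ contains no regular vertex. So they define a representation $\pi$ of $A$.

A vertex outside $H\cup T$ is regular or lies in $B$. It therefore emits an edge with range outside $H$, by saturation in the first case and by the definition of $H^{\rm fin}_\infty$ in the second. Starting at any $v\notin H$, we can follow such edges until we reach $T$, or else for ever. This gives a path in $X_v$. Hence $\pi(p_v)=0$ if and only if $v\in H$.

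For $v\in H^{\rm fin}_\infty$, (4) shows that $\pi(q_v^H)$ is the projection onto $\ell^2(\{v\}\cap T)$. Since $v$ is singular and not in $H$, this projection is zero if and only if $v\in B$. ∎

**Proof of the Theorem.** Each $J_{H,B}$ is gauge-invariant, because $\gamma$ fixes its generators. If $I$ is a gauge-invariant ideal, then $I=J_{H_I,B_I}$ by Lemmas 1 and 2.

Conversely, let $(H,B)$ be admissible, let $J=J_{H,B}$, and take $K$ from Lemma 3. Then $K$ contains the generators of $J$, so $J\subseteq K$. Hence $H\subseteq H_J\subseteq H_K=H$, and then $B\subseteq B_J\subseteq B_K=B$. The two maps are therefore mutually inverse. ∎

## 4. Consequences

The proof of the Theorem is complete. We now deduce the two results on which the original proof depends, together with the order on the ideals.

**Corollary 4** (gauge-invariant uniqueness; [BHRS, Theorem 2.1]). *Let $\phi:A\to D$ be a \*-homomorphism of C\*-algebras with $\phi(p_v)\neq0$ for all $v$. Suppose that $\beta_z\circ\phi=\phi\circ\gamma_z$ for some action $\beta$ of $\mathbb T$ on $D$. Then $\phi$ is injective.*

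*Proof.* The kernel is gauge-invariant and $H_{\ker\phi}=\emptyset$. Since $\emptyset^{\rm fin}_\infty=\emptyset$, the Theorem gives $\ker\phi=J_{\emptyset,\emptyset}=0$. ∎

**Corollary 5** (quotients; [BHRS, Corollary 3.5]). *Let $(H,B)$ be admissible and put $N=H^{\rm fin}_\infty\setminus B$. Let $Q$ be the graph with vertices $E^0\setminus H$ and edges $r^{-1}(E^0\setminus H)$, together with a new vertex $v'$ for each $v\in N$ and a new edge $e'$ from $s(e)$ to $r(e)'$ for each $e\in r^{-1}(N)$. Then $A/J_{H,B}\cong C^*(Q)$.*

*Proof.* Let $u_w,t_f$ be the generators of $C^*(Q)$. They are nonzero, by Lemma 3 applied to $Q$ and the pair $(\emptyset,\emptyset)$. Read as $0$ any such symbol whose index is not a vertex or edge of $Q$. For $v\in E^0$ and $e\in E^1$, put

$$P_v=u_v+u_{v'},\qquad S_e=t_e+t_{e'}.$$

The $P_v$ are mutually orthogonal projections, the relations (1) hold, and $S_eS_e^*=t_et_e^*+t_{e'}t_{e'}^*$. If $F_H(v)$ is finite and nonempty, then $v$ is a regular vertex of $Q$, so

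$$P_v-\sum_{e\in F_H(v)}S_eS_e^*=u_{v'}. \tag{5}$$

If $v\notin H$ is regular in $E$, then (5) applies by saturation and $u_{v'}=0$, which gives (2). If $v\in H$, both sides of (2) vanish. So there is a \*-homomorphism $\phi:A\to C^*(Q)$ with $\phi(p_v)=P_v$ and $\phi(s_e)=S_e$. It intertwines the gauge actions, so its kernel is gauge-invariant.

Now $P_v=0$ exactly when $v\in H$. For $v\in H^{\rm fin}_\infty$, (5) gives $\phi(q_v^H)=u_{v'}$, which is zero exactly when $v\in B$. By the Theorem, $\ker\phi=J_{H,B}$.

The range of $\phi$ contains each $u_{v'}$, hence each $u_v$, and hence $t_e=S_eu_{r(e)}$ and $t_{e'}=S_eu_{r(e)'}$. So $\phi$ is onto. ∎

**Corollary 6** (inclusions; [BHRS, Corollary 3.10]). *For admissible pairs, $J_{H_1,B_1}\subseteq J_{H_2,B_2}$ if and only if $H_1\subseteq H_2$ and $B_1\subseteq H_2\cup B_2$.*

*Proof.* Take $\pi$ and $T$ from the proof of Lemma 3 for the pair $(H_2,B_2)$. By Lemma 2 applied to $\ker\pi$, a gap lies in $J_{H_2,B_2}$ if and only if $\pi$ kills it.

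Now $\pi$ kills all $p_v$ with $v\in H_1$ if and only if $H_1\subseteq H_2$. Suppose this holds, and let $v\in B_1$. By (4), $\pi(q_v^{H_1})$ is the projection onto $\ell^2(\{v\}\cap T)$. This is zero if and only if $v\in H_2\cup B_2$. ∎

## References

[ABCR] G. Abrams, J. Bell, P. Colak and K. M. Rangaswamy, *Two-sided chain conditions in Leavitt path algebras over arbitrary graphs*, J. Algebra Appl. 11 (2012).

[BHRS] T. Bates, J. H. Hong, I. Raeburn and W. Szymański, *The ideal structure of the C\*-algebras of infinite graphs*, Illinois J. Math. 46 (2002), 1159–1176; arXiv:math/0109142.

[BPRS] T. Bates, D. Pask, I. Raeburn and W. Szymański, *The C\*-algebras of row-finite graphs*, New York J. Math. 6 (2000), 307–324.

[Br] O. Bratteli, *Inductive limits of finite dimensional C\*-algebras*, Trans. Amer. Math. Soc. 171 (1972), 195–234.

[BS] S. Brooker and J. Spielberg, *Relative graphs and pullbacks of relative Toeplitz graph algebras*, arXiv:2207.10829.

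[C] J. Cuntz, *Simple C\*-algebras generated by isometries*, Comm. Math. Phys. 57 (1977), 173–185.

[DT] D. Drinen and M. Tomforde, *The C\*-algebras of arbitrary graphs*, Rocky Mountain J. Math. 35 (2005), 105–135.

[F] A. Frei, *Relative Cuntz–Pimsner algebras: classification of gauge-invariant ideals: a simple and complete picture*, arXiv:2301.03083.

[HR] A. an Huef and I. Raeburn, *The ideal structure of Cuntz–Krieger algebras*, Ergodic Theory Dynam. Systems 17 (1997), 611–624.

[Kak] E. T. A. Kakariadis, *A note on the gauge invariant uniqueness theorem for C\*-correspondences*, arXiv:1404.2569.

[Kat] T. Katsura, *Ideal structure of C\*-algebras associated with C\*-correspondences*, Pacific J. Math. 230 (2007), 107–145.

[L] X. Li, *Left regular representations of Garside categories I. C\*-algebras and groupoids*, arXiv:2110.04501.

[Si] A. Sims, *Gauge-invariant ideals in the C\*-algebras of finitely aligned higher-rank graphs*, Canad. J. Math. 58 (2006), 1268–1290; arXiv:math/0406592.

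[Sp] J. Spielberg, *A functorial approach to the C\*-algebras of a graph*, Internat. J. Math. 13 (2002), 245–277; arXiv:math/0102213.

[W] S. B. G. Webster, *The path space of a directed graph*, arXiv:1102.1225.
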